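\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fz{{\mathfrak z}}
\newcommand\can{\textsc{can}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
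\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}

\title{Chain groups and centers of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chain group of a locally compact group $G$ is generated by its irreducible unitary representations, with one relation for each weak containment $\pi\preceq\rho\otimes\rho'$. For compact $G$ it is dual to the center, by a theorem of M\"uger, and Chirvasitu asked whether this holds for all $G$. We settle the question: (a) the dual of the center is always the largest Hausdorff quotient of the chain group; (b) the two groups can differ, even for connected Lie groups; (c) they agree for finitely generated groups, algebraic groups over local fields, and connected Lie groups with closed adjoint group; and (d) they agree for every connected locally compact group once tensor products of all finite lengths are allowed in the relations, though no fixed length suffices.

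We also compute chain groups relative to compact subgroups, and determine, in arbitrary real rank, which principal-series representations of a linear semisimple group are weakly contained in a tensor product of two others.
\end{abstract}

\section*{Introduction}

The center of a compact group can be read off its fusion rules. Baumg\"artel and Lled\'o \cite{bl} introduced the {\it chain group}, the universal group grading the irreducible representations, and M\"uger \cite[Theorem 3.1]{mug} identified it with the Pontryagin dual of the center. Chirvasitu \cite{chi-rel} proved a relative version for embeddings $H\le G$ of linearly reductive quantum groups, in which the center is replaced by $Z(G)\cap H$.

The motivation given in \cite{chi-rel} comes from non-compact groups, where containment must give way to weak containment $\preceq$. For a locally compact group $G$ and $2\le n\le\infty$, let $C_n(G)$ be the group with generators $g_\pi$, $\pi\in\widehat G$, and relations
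\begin{equation}\label{eq:rel}
  g_{\overline\pi}=g_\pi^{-1},\qquad
  g_\pi=g_{\rho_1}\cdots g_{\rho_m}\quad\text{whenever }\pi\preceq\rho_1\otimes\cdots\otimes\rho_m,
\end{equation}
with $m$ finite and at most $n$. Then $C(G):=C_2(G)$ is the chain group of \cite{chi-cc}. Central characters give surjections
\begin{equation*}
  C(G)\to C_3(G)\to\cdots\to C_\infty(G)\to\widehat{Z(G)},
\end{equation*}
and we write $\can$ for the map from any of these groups to the last. Following \cite{chi-cc}, $G$ is {\it cc-dual} if $\can:C(G)\to\widehat{Z(G)}$ is an isomorphism.

That paper proves cc-duality for groups with a cocompact abelian normal subgroup, connected nilpotent groups, connected semisimple Lie groups and countable icc groups. It asks whether every locally compact group is cc-dual. The answer is negative (Examples \ref{ex:lie}, \ref{ex:padic} and \ref{ex:disc}).

\begin{theorem}\label{th:A}
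  For every finite $n\ge2$ there is a connected Lie group with trivial center and uncountable $C_n(G)$. There are also centerless groups with non-trivial $C_\infty(G)$, both among compactly generated $p$-adic Lie groups and among countable discrete groups.
\end{theorem}

The center can nevertheless always be recovered, provided $C(G)$ is given the quotient of the Fell topology of $\widehat G$. The following summarizes Theorem \ref{th:haus} and Corollary \ref{cor:rel}.

\begin{theorem}\label{th:B}
  For every locally compact group $G$, the map $\can$ identifies $\widehat{Z(G)}$ with the largest Hausdorff quotient of $C(G)$. For every compact subgroup $H\le G$, the relative chain group $C(G,H)$ is dual to $Z(G)\cap H$.
\end{theorem}

The harder problem is to recover the center with no appeal to that topology. Our tool is the conjugation representation on $L^2(G)$, which turns out to be trivial in the chain group in an almost-everywhere sense (Proposition \ref{pr:conj}).

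\begin{theorem}\label{th:C}
  The following groups are cc-dual:
  \begin{enumerate}[(a)]
  \item countable discrete groups whose center is the centralizer of a finite set, in particular all finitely generated groups and all countable linear groups;
  \item groups of rational points of linear algebraic groups over local fields;
  \item connected Lie groups $G$ with $\Ad(G)$ closed in $\mathrm{GL}(\fg)$.
  \end{enumerate}
\end{theorem}

Part (c) includes the nilpotent and semisimple Lie groups treated in \cite{chi-cc}. For a general connected Lie group, the same method shows that only one-dimensional representations can obstruct duality. Long tensor products remove that obstruction, which gives our main positive result.

\begin{theorem}\label{th:D}
  For every connected locally compact group $G$, the map $\can:C_\infty(G)\to\widehat{Z(G)}$ is an isomorphism.
\end{theorem}

By Theorem \ref{th:A}, connectedness cannot be dropped and $\infty$ cannot be replaced by any fixed integer.

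Finally, we turn to the observation that closes the introduction of \cite{chi-rel}. Let $G$ be semisimple, with minimal parabolic subgroup $MAN$ and unitary principal series $\pi_{\sigma,\nu}$, $\sigma\in\widehat M$, $\nu\in\widehat A$. For complex groups, $\mathrm{SL}(n,\bR)$ and groups of real rank one, it is noted there, on the basis of \cite{mart} and related work, that weak containment among principal series is governed by one closed subgroup of $M$. Section \ref{se:ps} shows that this holds in every rank, and identifies the subgroup.

\begin{theorem}\label{th:E}
  Let $G$ be a connected linear semisimple Lie group, and $H\le M$ a principal isotropy group for the action of $M$ on the Lie algebra of $N$. Then
  \begin{equation*}
    \pi_{\sigma'',\nu''}\preceq\pi_{\sigma,\nu}\otimes\pi_{\sigma',\nu'}
    \iff \hom_H(\sigma'',\sigma\otimes\sigma')\ne0.
  \end{equation*}
\end{theorem}

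We do not obtain a group-theoretic characterization of all cc-dual groups, and we do not treat locally compact quantum groups.

\section{Preliminaries}\label{se:prel}

Representations are unitary and strongly continuous, and {\it characters} are one-dimensional representations. We write $\lambda_G$ for the left regular representation, $\overline\pi$ for the contragredient, and $Z=Z(G)$. Representations of a quotient of $G$ are regarded as representations of $G$. The {\it support} of a representation is the closed set of irreducibles weakly contained in it.

The following standard facts will be used freely; see \cite[Appendices E and F]{bdv}, \cite{kt} and, for the last, \cite{zim}.
\begin{itemize}
\item Tensor products, restriction and induction preserve weak containment and are Fell-continuous.
\item $(\Ind_H^G\sigma)\otimes\pi\cong\Ind_H^G(\sigma\otimes\pi|_H)$. In particular $\lambda_G\otimes\pi$ is a multiple of $\lambda_G$.
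\item For normal $H$, the restriction of $\Ind_H^G\sigma$ to $H$ is weakly equivalent to the set of $G$-conjugates of $\sigma$.
\item For second countable $G$, almost every component of a direct integral is weakly contained in that integral.
\item Suppose a second countable group $L$ acts freely, with locally closed orbits, on a second countable locally compact space $X$. Then $X$ is equivariantly Borel isomorphic to a product $L\times Y$, and $L^2(X)$ is a multiple of $\lambda_L$ for any quasi-invariant measure. This applies in particular to free proper actions.
\end{itemize}

The groups $C_n(G)$ are abelian, and each of their elements is one of the generators $g_\pi$. Weakly equivalent irreducibles have the same class. The map $\can$ is onto, since every irreducible in the support of $\Ind_Z^G\chi$ has central character $\chi$. Thus $\can$ is bijective exactly when $g_\pi=1$ for all irreducibles $\pi$ trivial on $Z$.

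The next lemma is a form of a result of Bekka, Lau and Schlichting \cite{bls}. We include the short proof.

\begin{lemma}\label{le:peak}
  Let $(\Pi_i)$ be a family of representations of $G$, and $N$ the subgroup of elements acting as scalars in each $\Pi_i$. Then $\lambda_{G/N}$ is weakly contained in the direct sum $\Pi$ of all non-empty finite tensor products of the representations $\Pi_i\otimes\overline{\Pi_i}$.
\end{lemma}
\begin{proof}
  Let $\Phi$ be the set of finite products of functions $|\langle\Pi_i(\cdot)v,v\rangle|^2$ with $\|v\|=1$. These are positive-definite coefficients of $\Pi$ with values in $[0,1]$. They descend to $G/N$, so we may work on that group and assume $N=1$.

  Let $Q$ be a compact and $U$ an open neighborhood of $1$. By compactness some $\varphi\in\Phi$ is less than $1$ throughout $Q\setminus U$. As $m\to\infty$, the probability measures on $Q$ with densities proportional to $\varphi^m$ concentrate on $U$. Hence there is a net $(\varphi_j)$ of positive multiples of members of $\Phi$ with $\int\varphi_jh\to h(1)$ for all $h\in C_c(G)$. For $a,f\in C_c(G)$ we have
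  \begin{equation*}
    \int\varphi_j\cdot(f^**a^**a*f)\le\|\Pi(a)\|^2\int\varphi_j\cdot(f^**f).
  \end{equation*}
  In the limit this reads $\|a*f\|_2^2\le\|\Pi(a)\|^2\|f\|_2^2$, so $\|\lambda_G(a)\|\le\|\Pi(a)\|$.
\end{proof}

\section{Center reconstruction up to closure}\label{se:haus}

No countability assumption is made in this section.

\begin{theorem}\label{th:haus}
  For any locally compact group $G$, the map $\can:C(G)\to\widehat Z$ is a topological quotient map whose fibers are the closures of points. In particular, $G$ is cc-dual if and only if $\{1\}$ is closed in $C(G)$.
\end{theorem}
\begin{proof}
  The map is continuous because restriction is. Suppose $F\subseteq\widehat Z$ has closed preimage in $\widehat G$, and let $\chi_i\to\chi$ with $\chi_i\in F$. Then $\Ind_Z^G\chi$ is weakly contained in the set of all $\Ind_Z^G\chi_i$, so its support lies in that preimage and $\chi\in F$. Thus $\can$ is a quotient map.

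  Translations of $C(G)$ are continuous, since $\sigma\preceq\bigoplus\sigma_i$ implies $\sigma\otimes\pi\preceq\bigoplus\sigma_i\otimes\pi$. It is therefore enough to show that $g_\pi$ lies in the closure of $\{1\}$ whenever $\pi\in\widehat G$ is trivial on $Z$.

  Put $S=\{\sigma\in\widehat G\mid g_\sigma=1\}$. The representations weakly contained in $S$ are closed under tensor products, and include $\rho\otimes\overline\rho$ for all $\rho\in\widehat G$. By the Gelfand--Raikov theorem, an element acting as a scalar in every irreducible is central. Lemma \ref{le:peak} now shows that the support of $\lambda_{G/Z}$ lies in $\overline S$.

  Choose irreducibles $\omega\preceq\lambda_{G/Z}$, $\sigma\preceq\omega\otimes\overline\omega$ and $\pi'\preceq\pi\otimes\sigma$. Then $g_\sigma=1$, so $g_{\pi'}=g_\pi$. By absorption $\pi'\preceq\lambda_{G/Z}$, so $\pi'\in\overline S$ and we are done.
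\end{proof}

For compact subgroups, the definition of the relative chain group in \cite{chi-rel} needs no modification.

\begin{definition}
  For a compact subgroup $H\le G$, the group $C(G,H)$ has generators $g_\pi$, $\pi\in\widehat G$, and relations $g_\pi=g_\rho g_{\rho'}$ whenever $\hom_H(\pi,\rho\otimes\rho')\ne0$.
\end{definition}

\begin{corollary}\label{cor:rel}
  For any locally compact $G$ and compact $H\le G$, restriction of central characters is an isomorphism $C(G,H)\cong\widehat{Z\cap H}$.
\end{corollary}
\begin{proof}
  The map is well defined, and it is onto because characters of $Z\cap H$ extend to $Z$. If $\pi\preceq\rho\otimes\rho'$ then every $H$-type of $\pi$ occurs in $\rho\otimes\rho'$. Also, $\pi\otimes\overline\pi$ has $H$-fixed vectors. Hence $C(G,H)$ is a quotient of $C(G)$.

  Irreducibles sharing an $H$-type have the same class in $C(G,H)$, and the irreducibles containing a given $H$-type form an open set. So all classes are open in $\widehat G$, and hence also closed. By Theorem \ref{th:haus}, the class of $\pi$ depends only on its central character $\chi$.

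  Suppose $\chi$ is trivial on $Z\cap H$. It extends to a character $\widetilde\chi$ of the closed subgroup $ZH$, trivial on $H$. Take a non-negative left $H$-invariant $f\in C_c(G)$, positive on $H$ and supported close to $H$. Then $x\mapsto\int_{ZH}\widetilde\chi(y)f(xy)\,dy$ is a non-zero $H$-fixed vector of $\Ind_{ZH}^G\widetilde\chi$. Some irreducible in the support of this representation therefore has an $H$-fixed vector. It has central character $\chi$ and trivial class.
\end{proof}

\section{Counterexamples}\label{se:ex}

The three examples below prove Theorem \ref{th:A}. In each we construct a map $d$ from $\widehat G$ onto a non-trivial group that respects the relations \eqref{eq:rel}. The first is a variant of the Mautner group $\bC^2\rtimes\bR$.

\begin{example}\label{ex:lie}
  Fix integers $m>n\ge2$ and an irrational number $\theta$. Put
  \begin{equation*}
    W=\bC^m\oplus\bC^m,\qquad K_0=\mathrm{SU}(m)\times\mathrm{SU}(m),\qquad G=W\rtimes(K_0\times\bR),
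  \end{equation*}
  where $t\in\bR$ acts on the two summands by $e^{it}$ and $e^{i\theta t}$. The group $K_0\times\bR$ acts faithfully and without non-zero fixed vectors, so $Z(G)=1$. We show that $C_n(G)$ surjects onto $\bR/(\bZ+\theta\bZ)$.

  The action extends to the compact group $K=K_0\times\bT^2$. Let $T\le K$ consist of the elements fixing $\bC^{m-1}\oplus\bC^{m-1}$ pointwise. It is a torus, and projects isomorphically onto $\bT^2$.

  {\bf The irreducibles.} Identify $\widehat W$ with $W$ through the real inner product. The groups $K_0$, $K_0\times\bR$ and $K$ have the same orbits, so Mackey's theory of regular semidirect products applies. The stabilizer $K_{0,\xi}$ of a point $\xi$ in $K_0$ is connected and semisimple. The stabilizers in $K$ and $K_0\times\bR$ are $K_{0,\xi}\rtimes\bT^2$ and $K_{0,\xi}\rtimes\bR$. Every irreducible of $K_{0,\xi}$ extends to the first of these. So every irreducible of the second is the restriction of an irreducible of the first, twisted by a character $t\mapsto e^{ist}$.

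  It follows that each $\pi\in\widehat G$ has the form $\Pi\otimes e^{ist}$, where $\Pi$ is a representation of $W\rtimes K$ on the sections of a finite-rank $K$-equivariant vector bundle over a $K$-orbit in $W$. In particular $\pi|_\bR$ is diagonalizable, with all eigenvalues in the coset
  \begin{equation*}
    d(\pi):=s+\bZ+\theta\bZ.
  \end{equation*}
  Clearly $d(\overline\pi)=-d(\pi)$, and the characters of $\bR$ show that $d$ is onto.

  {\bf The relations.} Let $\rho_j=\Pi_j\otimes e^{is_jt}$ for $1\le j\le r\le n$. Then $\bigotimes\Pi_j$ acts on the sections of a finite-rank $K$-equivariant bundle $E$ over a product $X$ of $r$ orbits. Since $r<m$, every point of $X$ can be moved by $K_0$ into the compact fixed-point set $X^T$. The weights of $T$ on the fibers of $E$ over $X^T$ are locally constant, so they form a finite set.

  Suppose a $K$-type $\delta\boxtimes\kappa$, with $\delta\in\widehat{K_0}$ and $\kappa\in\bZ^2$, occurs in $\bigotimes\Pi_j$. Then it occurs among continuous sections. Evaluating at a suitable point of $X^T$ shows that one of its $T$-weights lies in our finite set. For each $\delta$ this leaves only finitely many possibilities for $\kappa$.

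  The set of irreducible summands of $(\bigotimes\rho_j)|_{K_0\times\bR}$ is thus closed in $\widehat{K_0}\times\widehat\bR$. If $\pi\preceq\bigotimes\rho_j$, every irreducible summand of $\pi|_{K_0\times\bR}$ belongs to this set. Hence $d(\pi)=\sum d(\rho_j)$.
\end{example}

\begin{example}\label{ex:padic}
  Let $G=\bZ_p\rtimes\langle t\rangle$, with $p$ an odd prime and $t$ of infinite order acting as multiplication by $1+p$. The center is trivial.

  For $\pi\in\widehat G$, the $p^r\bZ_p$-fixed vectors form an invariant subspace, which is non-zero for large $r$. So $\pi$ factors through $(\bZ/p^r)\rtimes\langle t\rangle$, in which $t^{p^r}$ is central. Write $\pi(t^{p^r})=z^{p^r}$ with $z\in\bT$, and let $d(\pi)$ be the class of $z$ modulo the group $\mu_{p^\infty}$ of roots of unity of $p$-power order. This is independent of the choices.

  If $\pi\preceq\rho_1\otimes\cdots\otimes\rho_m$, then for large $r$ the element $t^{p^r}$ acts on both sides by the same scalar. Hence $d$ defines a homomorphism $C_\infty(G)\to\bT/\mu_{p^\infty}$. The characters of $\langle t\rangle$ show that it is onto.
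\end{example}

\begin{example}\label{ex:disc}
  Let $K_r=(\bZ/2)^r$ act on the sum $A_r$ of its non-trivial one-dimensional representations over $\bF_3$. The countable group $G=\bigoplus_{r\ge1}A_r\rtimes K_r$ has trivial center. Put $A=\bigoplus A_r$.

  The closures of the $G$-orbits in $\widehat A$ are the orbits of the compact group $K=\prod K_r$. By ergodicity, the spectrum of $\pi|_A$ is a single $K$-orbit for each $\pi\in\widehat G$, and induction from $A$ shows that all orbits occur. Let $Y\le\widehat A$ be the abstract subgroup generated by the elements $k\xi-\xi$ with $k\in K$, $\xi\in\widehat A$. Define $d(\pi)\in\widehat A/Y$ to be the image of the orbit of $\pi$. A finite sum of $K$-orbits is compact, so it is the entire $A$-spectrum of the corresponding tensor product. Hence $d$ defines a surjection $C_\infty(G)\to\widehat A/Y$.

  Every element of $Y$ has the form $\sum_{j=1}^m(k_j\xi_j-\xi_j)$. For $r>m$, some non-trivial character of $K_r$ kills the $r$-th components of all the $k_j$, and the corresponding coordinate of the sum vanishes. So an element of $\widehat A$ with no zero coordinate lies outside $Y$.
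\end{example}

\section{The conjugation representation}\label{se:conj}

In this section $G$ is second countable, Hilbert spaces are separable, and classes are taken in $C(G)$.

The primitive ideal space $\Prim(G)$ is a standard Borel space, and each representation $\pi$ determines a projection-valued measure $P_\pi$ on it \cite{glm,eff}. The open set corresponding to an ideal $I\subseteq C^*(G)$ is assigned the projection onto the closed span of the range of $\pi(I)$. This measure takes values in the center of $\pi(G)''$, and is compatible with subrepresentations and direct integrals. It is carried by the primitive ideals containing $\ker\pi$, and is the point mass at $\ker\pi$ when $\pi$ is irreducible. Since $g_\pi$ depends only on $\ker\pi$, each $p\in\Prim(G)$ has a class $g_p$.

\begin{definition}
  Let $\pi_1,\dots,\pi_r$ act on one Hilbert space, with commuting measures $P_{\pi_j}$. An identity in the symbols $g(\pi_1),\dots,g(\pi_r)$ holds {\it almost everywhere} (a.e.) if the joint measure is carried by a Borel set of tuples $(p_1,\dots,p_r)$ whose classes $g_{p_j}$ satisfy it. A representation $\pi$ is {\it neutral} if $g(\pi)=1$ a.e.
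\end{definition}

Projections of Borel sets are universally measurable. So a representation not mentioned in an identity may be dropped from the tuple, or added to it if the measures commute. Subrepresentations and countable sums of neutral representations are neutral.

\begin{lemma}\label{le:mult}
  Let $\alpha,\beta$ be commuting representations of $G$, such that the representation $(x,y)\mapsto\alpha(x)\beta(y)$ of $G\times G$ is equivalent to an outer tensor product. Then $g(\alpha\beta)=g(\alpha)g(\beta)$ a.e. In particular, tensor products of neutral representations are neutral.
\end{lemma}
\begin{proof}
  The measures $P_\alpha$ and $P_\beta$ are central in the von Neumann algebra generated by $\alpha$ and $\beta$, so all three measures commute.

  Let $R\subseteq\Prim(G)^3$ be the set of kernels of triples of irreducibles $(\rho,\rho',\pi)$ with $\pi\preceq\rho\otimes\rho'$. It is defined by countably many inequalities $\|\pi(a)\|\le\|(\rho\otimes\rho')(a)\|$ between lower semicontinuous functions, so it is Borel. Write the outer tensor product as $\iint\rho_s\boxtimes\rho'_t$ with all $\rho_s,\rho'_t$ irreducible. In each component the joint measure is carried by $R$, so the same is true of the integral.
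\end{proof}

Let $\lambda$ and $\varrho$ be the left and right regular representations, and let $\gamma=\lambda\varrho$ be the conjugation representation on $L^2(G)$. For non-amenable $G$, the representation $(x,y)\mapsto\lambda(x)\varrho(y)$ need not be even weakly contained in an outer tensor product, so Lemma \ref{le:mult} does not apply to it. An auxiliary copy of $\lambda$ gets around this.

\begin{proposition}\label{pr:conj}
  The conjugation representation of a second countable locally compact group is neutral.
\end{proposition}
\begin{proof}
  The modular conjugation $J$ of $L^2(G)$ satisfies $J\lambda(x)J=\varrho(x)$ and fixes the central projections of $\lambda(G)''$. Hence $P_\varrho(E)=P_\lambda(\overline E)$, where $\overline E$ consists of the contragredients of the members of $E$. This gives $g(\lambda)g(\varrho)=1$ a.e.

  On $L^2(G)\otimes L^2(G)$, let $\lambda$, $\varrho$ and $\gamma$ act on the first factor, and let $\lambda'$ be the left regular representation on the second. Put
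  \begin{equation*}
    \beta=\varrho\lambda',\qquad \Theta=\lambda\beta=\gamma\lambda'.
  \end{equation*}
  The measures of $\lambda,\varrho,\lambda'$ commute with all of these representations. The measure $P_\beta$ commutes with $\beta$ and $\lambda$, hence with $P_\Theta$. Likewise $P_\gamma$ commutes with $P_\Theta$.

  The pair $(\lambda,\beta)$ comes from the action
  \begin{equation*}
    (x,y)\cdot(u,v)=(xuy^{-1},yv)
  \end{equation*}
  of $G\times G$ on itself. This action is simply transitive, so the pair is equivalent to $\lambda_G\boxtimes\lambda_G$. Applying Lemma \ref{le:mult} to it and to $(\varrho,\lambda')$ yields
  \begin{equation*}
    g(\Theta)=g(\lambda)g(\beta)=g(\lambda)g(\varrho)g(\lambda')=g(\lambda')\quad\text{a.e.}
  \end{equation*}
  Now pass to the triple $(\gamma,\lambda',\Theta)$. For it, Lemma \ref{le:mult} also gives $g(\Theta)=g(\gamma)g(\lambda')$ a.e. Hence $g(\gamma)=1$ a.e.
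\end{proof}

\begin{lemma}\label{le:abs}
  Let $G\to L$ be a continuous homomorphism with dense image into a second countable locally compact group. If $\lambda_L|_G$ is neutral, then $g_{\Pi|_G}=1$ for all $\Pi\in\widehat L$.
\end{lemma}
\begin{proof}
  The restriction $\Pi|_G$ is irreducible by density. The representation $\lambda_L\otimes\Pi$ is a multiple of $\lambda_L$, so it too is neutral over $G$. Apply Lemma \ref{le:mult} to its two factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}, parts (a) and (b)]
  It suffices to embed $\lambda_{G/Z}$ in some $\gamma^{\otimes d}=L^2(G^d)$, where $G$ acts by simultaneous conjugation.

  In case (a), use the orbit of a tuple with centralizer $Z$. Such a tuple is provided by a finite generating set or, for a linear group, by a basis of its linear span.

  In case (b), embed $G$ in a matrix algebra over the local field, and let $d$ be the dimension of its linear span. The tuples in $G^d$ spanning this space form a non-empty invariant open set $X$, on which $G/Z$ acts freely. Orbits of algebraic actions over local fields are locally closed (\cite[\S3.1]{zim}, \cite[Appendix]{bz}). So $L^2(X)$ is a multiple of $\lambda_{G/Z}$.
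\end{proof}

Part (c) is contained in the following result.

\begin{proposition}\label{pr:char}
  Let $G$ be a connected Lie group and let $\pi\in\widehat G$ be trivial on $Z$. Then $g_\pi=g_\chi$ for some character $\chi$ of $G/Z$. If $\Ad(G)$ is closed in $\mathrm{GL}(\fg)$, then $g_\pi=1$.
\end{proposition}
\begin{proof}
  Let $L$ be the closure of $\Ad(G)$ in $\mathrm{GL}(\fg)$.

  {\bf Step 1: $\lambda_L|_G$ is neutral.} Let $\fz$ be the center of $\fg$, and $\Lambda=\{X\in\fz\mid\exp X=1\}$. Let $\Omega$ be the open set of $X\in\fg$ such that all eigenvalues of $\ad X$ have imaginary part in $(-\pi,\pi)$. The exponential map is a local diffeomorphism on $\Omega$. If $\exp X=\exp Y$ with $X,Y\in\Omega$, then $\ad X=\ad Y$ by uniqueness of the principal matrix logarithm, and so $X-Y\in\Lambda$. Thus $\Omega/\Lambda$ embeds equivariantly as an open subset of $G$. By Proposition \ref{pr:conj}, $L^2(\Omega/\Lambda)$ is neutral.

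  For a positive integer $r$, dilation and pullback along a finite covering give
  \begin{equation*}
    L^2(r\Omega/\Lambda)\cong L^2(\Omega/r^{-1}\Lambda)\le L^2(\Omega/\Lambda).
  \end{equation*}
  The sets $r\Omega$ exhaust $\fg$, so $L^2(\fg/\Lambda)$ is neutral. The Fourier transform identifies it with $L^2(\Lambda^\perp)$, where
  \begin{equation*}
    \Lambda^\perp=\{\xi\in\fg^*\mid\xi(\Lambda)\subseteq2\pi\bZ\}.
  \end{equation*}
  This closed subgroup spans $\fg^*$, and it is $L$-invariant because $L$ fixes $\fz$. For $d=\dim\fg$, the bases of $\fg^*$ form a non-empty open subset of $(\Lambda^\perp)^d$, on which $L$ acts freely and properly. So $\lambda_L\le L^2(\Lambda^\perp)^{\otimes d}$, as required.

  By Lemma \ref{le:abs}, all irreducibles of $L$ have trivial class. If $\Ad(G)$ is closed then $L=G/Z$, and the last assertion follows.

  {\bf Step 2: the general case.} The derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{brl}. So the commutator subgroup $D$ of $\Ad(G)$ is closed in $L$, and $L/D$ is abelian. Let $A$ be the quotient of $G/Z$ by the preimage of $D$. It is an abelian Lie group, with a continuous injection $\iota:A\to L/D$.

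  The diagonal map $G/Z\to L\times A$ identifies $G/Z$ with the kernel of $(l,a)\mapsto lD\cdot\iota(a)^{-1}$, a closed normal subgroup. The product of this subgroup with the central subgroup $A$ is dense in $L\times A$. For $f\in L^1(G/Z)$, the norm of $f$ in the conjugate representation $\pi^y$ depends continuously on $y\in L\times A$. It is constant on that dense subgroup, hence constant. So all conjugates of $\pi$ are weakly equivalent to $\pi$, and therefore so is the restriction of $\Ind_{G/Z}^{L\times A}\pi$ to $G/Z$.

  Choose an irreducible $\Pi\boxtimes\chi$ in the support of this induced representation. Then $\Pi|_G\otimes\chi\preceq\pi$, and Step 1 gives $g_\pi=g_{\Pi|_G}g_\chi=g_\chi$.
\end{proof}

\section{Connected groups}\label{se:conn}

Until the final proof of this section, $G$ is a connected Lie group. In view of Proposition \ref{pr:char}, our task is to show that the characters of $G/Z$ are trivial in $C_\infty(G)$.

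\begin{definition}
  A representation is {\it bounded} if it is weakly contained in a finite tensor product of irreducibles. A closed normal subgroup $N\trianglelefteq G$ is {\it admissible} if $\Ind_N^G\sigma$ is bounded for some non-zero representation $\sigma$ of $N$.
\end{definition}

Boundedness is preserved by tensor products and contragredients, and the support of a bounded representation lies in one class of $C_\infty(G)$. If $N$ is admissible and $\chi$ is a character of $G/N$, then $\Ind_N^G\sigma$ is invariant under twisting by $\chi$, so $g_\chi=1$ in $C_\infty(G)$. We thus need the following.

\begin{proposition}\label{pr:adm}
  $G$ has an admissible subgroup contained in $Z\cdot\overline{[G,G]}$.
\end{proposition}

The proof rests on two lemmas: one produces admissible subgroups and the other shrinks them. Let $\fr$ be the radical of $\fg$ and put $\fn=[\fg,\fr]$. This is a nilpotent ideal, and $\fg/\fn$ is reductive. We will twice use the fact that a reductive Lie algebra has no cohomology with coefficients in a non-trivial finite-dimensional simple module \cite[Theorem 10]{hs}.

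\begin{lemma}\label{le:top}
  Let $W$ be a non-trivial simple quotient of the $\fg$-module $\fn/[\fn,\fn]$, and $N_W$ the kernel of the action of $G$ on $W$. Then $\lambda_{G/N_W}$ is bounded.
\end{lemma}
\begin{proof}
  The image $L$ of $G$ in $\mathrm{GL}(W)$ acts irreducibly. It is therefore the product of a connected semisimple group and a commuting connected subgroup of $\bC^\times$, and so it is closed.

  Dividing $\fg$ by the kernel of $\fn\to W$ gives an extension of $\fg/\fn$ by $W$. It splits because $H^2(\fg/\fn,W)=0$. Hence $\fg$ surjects onto the Lie algebra of $E=W\rtimes L$. Since $E$ has trivial center, this integrates to a surjection $G\to E$, under which the preimage of $W$ is $N_W$. So it suffices to show that $\Ind_W^E1$ is a bounded representation of $E$.

  Take a basis $\xi_1,\dots,\xi_d$ of $\widehat W$, and let $\omega_j=L^2(L/L_{\xi_j})$ be the irreducible representation of $E$ induced from the character $\xi_j\otimes1$ of $W\rtimes L_{\xi_j}$. Then $\bigotimes\omega_j$ acts on $L^2(\prod L/L_{\xi_j})$. The points of this product that give bases of $\widehat W$ form a non-empty invariant open set, on which $L$ acts freely and properly. The corresponding subrepresentation is a direct integral of representations $\Ind_W^E\eta$ with $\eta\in\widehat W$. So some $\Ind_W^E\eta$ is bounded. Finally,
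  \begin{equation*}
    \Ind_W^E1\preceq\Ind_W^E\bigl(\eta\otimes(\Ind_W^E\overline\eta)|_W\bigr)\cong\Ind_W^E\eta\otimes\Ind_W^E\overline\eta.\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}\label{le:shrink}
  Let $V'\le V\le N$ and $Y$ be closed normal subgroups of $G$, with $N$ admissible and
  \begin{equation*}
    [N,Y]\subseteq V,\qquad[N,V]\subseteq V',\qquad[Y,V]\subseteq V'.
  \end{equation*}
  Then $N'=\{x\in N\mid[x,Y]\subseteq V'\}$ is admissible.
\end{lemma}
\begin{proof}
  The commutator $Y\times N\to V/V'$ is a homomorphism in each variable. The group $V/V'$ is a closed abelian normal subgroup of a connected Lie group. Its component group is a discrete central subgroup of a connected Lie group, hence finitely generated. So there are finitely many characters $\psi_1,\dots,\psi_r$ of $V/V'$ with trivial joint kernel.

  For each $j$ there are irreducibles $\omega_j$ of $G/V'$ and $\tau_j\preceq\omega_j|_N$ of $N$ such that $V$ acts in $\tau_j$ by $\psi_j$. Indeed, the spectral measure of $V/V'$ in $\Ind_V^G\psi_j$ is carried by the orbit $G\psi_j$. The same is then true for almost every irreducible component $\omega_j$, and for almost every irreducible component of $\omega_j|_N$. In the latter $V$ acts by scalars, and a suitable $G$-conjugate serves as $\tau_j$.

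  The conjugate of $\tau_j$ by $y\in Y$ is $\tau_j\otimes\psi_j([y,\cdot])$, and it too is weakly contained in $\omega_j|_N$. Put $\Omega=\bigotimes\omega_j$ and $\tau=\bigotimes\tau_j$. Then $\tau\otimes\vartheta\preceq\Omega|_N$ for all $\vartheta$ in the set
  \begin{equation*}
    \Bigl\{\prod_j\psi_j([y_j,\cdot])\ \Big|\ y_1,\dots,y_r\in Y\Bigr\}.
  \end{equation*}
  This is a {\it group} of characters of $N$ with joint kernel $N'$. It is therefore dense in the dual of the abelian group $N/N'$, and $\tau\otimes\lambda_{N/N'}\preceq\Omega|_N$. If $\Ind_N^G\sigma$ is bounded, then so is
  \begin{equation*}
    \Ind_{N'}^G\bigl((\sigma\otimes\tau)|_{N'}\bigr)\cong\Ind_N^G(\sigma\otimes\tau\otimes\lambda_{N/N'})\preceq(\Ind_N^G\sigma)\otimes\Omega.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:adm}]
  {\bf Step 1: an almost nilpotent admissible subgroup.} Let $N_1$ be the intersection of the finitely many subgroups $N_W$ of Lemma \ref{le:top}, with $N_1=G$ if there are none. The bounded representation $\Pi=\bigotimes_W\lambda_{G/N_W}$ is self-contragredient and satisfies $\Pi\otimes\Pi\preceq\Pi$. Lemma \ref{le:peak} gives $\lambda_{G/N_1}\preceq\Pi$, so $N_1$ is admissible. It contains $\exp\fn$, so $G/N_1$ has reductive Lie algebra.

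  Write a Levi subalgebra as $\fs_0\oplus\fs_1$, where $\fs_0$ is its largest ideal acting trivially on $\fn/[\fn,\fn]$. By complete reducibility $\fs_0$ acts trivially on $\fn$ and on $\fr$, so it is an ideal of $\fg$. Let $S_0\le N_1$ be the corresponding analytic subgroup and $G_1$ its centralizer. Put $U=N_1\cap G_1$. Then $G=S_0G_1$ and $N_1=S_0U$.

  We claim that $U$ is nilpotent. The algebra $\fg/\fn$ is the product of a semisimple and an abelian algebra. So its module $\fn/[\fn,\fn]$ is a direct sum of submodules, each having only one composition factor up to isomorphism. In particular every composition factor is a quotient. Hence each $u\in U$ is unipotent on $\fn/[\fn,\fn]$, and thus on $\fn$. It acts trivially on $\fr/\fn$ and on $\fs_0$. It also acts trivially on the ideal $\fs_1$ of $\fg/\fn$, since $\fs_1$ acts faithfully on $\bigoplus W$ while $u$ acts trivially there. So $\Ad(U)$ consists of unipotent operators, and the claim follows from Kolchin's theorem.

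  {\bf Step 2: down to the center of $U$.} Put $U^1=U$ and $U^{j+1}=\overline{[U,U^j]}$. Starting from $N_1$, apply Lemma \ref{le:shrink} for $j=1,2,\dots$ with
  \begin{equation*}
    N=\{x\in N_1\mid[x,U]\subseteq U^{j+1}\},\quad Y=U,\quad V=U^{j+1},\quad V'=U^{j+2}.
  \end{equation*}
  The hypotheses hold because $S_0$ commutes with $U$. After finitely many steps we find that $N_2=S_0B$ is admissible, where $B=Z(U)$.

  {\bf Step 3: commutators with all of $G$.} Put $B^1=B$ and $B^{j+1}=\overline{[G,B^j]}$. These groups are connected for $j\ge2$, so they stabilize at some $B^\infty$. Starting from $N_2$, apply Lemma \ref{le:shrink} with
  \begin{equation*}
    N=\{x\in N_2\mid[x,G_1]\subseteq B^{j+1}\},\quad Y=G_1,\quad V=B^{j+1},\quad V'=B^{j+2}.
  \end{equation*}
  We obtain the admissible subgroup
  \begin{equation*}
    N_3=S_0\cdot\{b\in B\mid[b,G]\subseteq B^\infty\}.
  \end{equation*}

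  {\bf Step 4: conclusion.} The group $G$ acts on the Lie algebra of $B^\infty$ through $G/N_1$. As in Step 1, that module splits as $\fb_0\oplus\fb_1$, where all composition factors of $\fb_0$ are trivial and none of those of $\fb_1$ are. The maximal torus $T$ of $B^\infty$ is central in $G$. So $B^\infty=B_0\times\fb_1$, with $T\le B_0=\exp\fb_0$.

  Since $B^\infty=\overline{[G,B^\infty]}$, we also have $B_0=\overline{[G,B_0]}$. The action on the vector group $B_0/T$ is unipotent, which forces $B_0=T$. Then $B_0$ is central, and so $B_0=1$. Thus $B^\infty$ is a vector group with no trivial composition factors, and $H^1(G/N_1,B^\infty)=0$.

  Let $b\in B$ satisfy $[b,G]\subseteq B^\infty$. The map $x\mapsto[x,b]$ is a continuous cocycle $G\to B^\infty$, trivial on $N_1$. It therefore equals $x\mapsto[x,b']$ for some $b'\in B^\infty$, and then $bb'^{-1}\in Z$. Hence $N_3\subseteq S_0ZB^\infty\subseteq Z\cdot\overline{[G,G]}$.
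\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
  For Lie groups, combine Propositions \ref{pr:char} and \ref{pr:adm}.

  A general connected $G$ has arbitrarily small compact normal subgroups $K$ with $G/K$ Lie \cite[\S4.6]{mz}, and they form a directed family. Write $Z_K$ for the preimage of $Z(G/K)$. Let $\pi\in\widehat G$ be trivial on $Z$. For small $K$ the $K$-fixed vectors form a non-zero invariant subspace, so $\pi$ is trivial on $K$. Fix such a $K$. We will find $K'\le K$ in the family with $Z_{K'}K=ZK$. Then $\pi$ is a representation of $G/K'$ with trivial central character. So $g_\pi=1$ in $C_\infty(G/K')$, and hence in $C_\infty(G)$.

  By compactness of $K$, the closed subgroups $Z_{K'}K$ decrease to $ZK$. We claim that each quotient $Z_K/Z_{K'}K$ is torsion-free. To check this, pass to $G/K'$, so that $G$ is Lie and $K'=1$. By \cite[Theorem 2]{iw} we have $G=K\,C_G(K)$, and so $Z_K=KC$ with $C=Z_K\cap C_G(K)$. The map $c\mapsto\Ad c-1$ is a homomorphism from $C$ to the vector space $\hom(\fg/\fk,\fk)$, with kernel $Z$. Moreover $K\cap C=Z(K)$ is central in $G$. So $Z_K/ZK\cong C/Z$ is torsion-free.

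  Finally, $Z_K/K$ is a compactly generated abelian Lie group. A closed subgroup with torsion-free quotient contains the maximal compact subgroup. Modulo the latter, it is the intersection of $\bR^a\times\bZ^b$ with a linear subspace of $\bR^{a+b}$. Such subgroups satisfy the descending chain condition, so the groups $Z_{K'}K$ stabilize.
\end{proof}

\section{Tensor products of principal series}\label{se:ps}

Let $G$ be a connected semisimple Lie group with finite center, and $P=MAN$ a minimal parabolic subgroup. We now write $\fa$ and $\fn$ for the Lie algebras of $A$ and $N$, and $\pi_{\sigma,\nu}=\Ind_P^G(\sigma\otimes\nu\otimes1)$. Standard facts on these representations can be found in \cite{knp}. The reduction to $\Ind_{MA}^G$ in the next proof, and the irrelevance of the character of $A$, go back to Martin \cite{mart}; we give the argument for completeness.

\begin{proposition}\label{pr:ps}
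  The representation $\pi_{\sigma,\nu}\otimes\pi_{\sigma',\nu'}$ is weakly equivalent to $\Ind_M^G(\sigma\otimes\sigma')$. Its support is the closure of
  \begin{equation*}
    O=\{\pi\in\widehat G\mid\pi\preceq\lambda_G\text{ and }\hom_M(\pi,\sigma\otimes\sigma')\ne0\}.
  \end{equation*}
\end{proposition}
\begin{proof}
  Put $\tau=\sigma\otimes\sigma'$. The group $G$ has a conull orbit on $G/P\times G/P$, with stabilizer $MA$. The equivalence class of $\pi_{\sigma',\nu'}$ is unchanged by the action of the Weyl group on $(\sigma',\nu')$. So Mackey's tensor product theorem gives
  \begin{equation*}
    \pi_{\sigma,\nu}\otimes\pi_{\sigma',\nu'}\cong\Ind_{MA}^G(\tau\otimes\nu\nu').
  \end{equation*}

  For $\mu\in\widehat A$, realize $\Ind_{MA}^P(\tau\otimes\mu)$ on $L^2(N)\otimes\tau$. Here $N$ acts by left translations, and $MA$ by conjugation tensored with $\tau\otimes\mu$. For a simple restricted root $\alpha$, let $X_1,\dots,X_r$ be an orthonormal basis of $\fg_\alpha$ for an $M$-invariant inner product, regarded as left-invariant vector fields on $N$. Let $D_\alpha$ be the positive self-adjoint operator associated with the closed form $\sum\|X_jf\|^2$ on $L^2(N)$.

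  This operator is injective, because no non-zero $L^2$ function is invariant under a closed non-compact subgroup. It commutes with $MN$, and conjugation by $a\in A$ multiplies it by $a^{2\alpha}$. So the unitaries $D_\alpha^{is}$, $s\in\bR$, intertwine the representations whose parameters $\mu$ differ by the character $a^{2is\alpha}$. The simple roots span $\fa^*$. Hence $\Ind_{MA}^P(\tau\otimes\mu)$, and with it $\Ind_{MA}^G(\tau\otimes\mu)$, is independent of $\mu$. The first assertion follows, since
  \begin{equation*}
    \Ind_M^G\tau\cong\int_{\widehat A}^{\oplus}\Ind_{MA}^G(\tau\otimes\mu)\,d\mu.
  \end{equation*}

  Let $e$ be the sum of the central idempotents of $C^*(M)$ belonging to the constituents of $\tau$. Then $\Ind_M^G\tau$ is quasi-equivalent to the left regular representation on $L^2(G)*e$. Its kernel in $C_r^*(G)$ is thus the annihilator of the ideal generated by $C_r^*(G)e$. The spectrum of this ideal is $O$, so the support is $\overline O$.
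\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E}]
  Realize $\pi_{\sigma'',\nu''}$ on functions on the opposite unipotent radical, which is isomorphic to $\fn$ as an $M$-space. Its restriction to $M$ is then $L^2(\fn)\otimes\sigma''$. The principal orbits fill a conull subset of $\fn$, so this is a multiple of $\Ind_H^M(\sigma''|_H)$. By Frobenius reciprocity, for every $\nu''$,
  \begin{equation}\label{eq:frob}
    \hom_M(\pi_{\sigma'',\nu''},\sigma\otimes\sigma')\ne0\iff\hom_H(\sigma'',\sigma\otimes\sigma')\ne0.
  \end{equation}

  Suppose these conditions hold. For a dense set of $\nu''$ the representation $\pi_{\sigma'',\nu''}$ is irreducible, and then it lies in $O$. By Proposition \ref{pr:ps} and continuity in $\nu''$, every $\pi_{\sigma'',\nu''}$ is weakly contained in the tensor product.

  Conversely, we use the description of the reduced $C^*$-algebra of a connected linear reductive group as a direct sum of ideals indexed by the cuspidal series \cite{was} (see also \cite{cch}). It shows that the irreducible constituents of the $\pi_{\sigma'',\mu}$, $\mu\in\widehat A$, form an open subset of the reduced dual. If the conditions in \eqref{eq:frob} fail, this open set misses $O$, and hence misses $\overline O$. No $\pi_{\sigma'',\nu''}$ is then weakly contained in the tensor product.
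\end{proof}

\end{document}
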